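\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{A Short Proof of the Folk Theorem for Learning in Quantum Games}
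\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the quantum ``folk
theorem'' of Lotidis, Mertikopoulos and Bambos, which relates the stable states
of regularized learning in a quantum game to its Nash equilibria.
The main point is to show that variationally stable states are stable and
attract nearby consistent orbits.
We deduce this from one comparison: the payoff accrued along an orbit lies
between the payoffs that its initial and final states would have earned.
This replaces the original energy argument, which relies on a ``reciprocity''
property that already fails for a qubit.
The proof covers all quantum games and all steep regularizers.
It also shows that the neighborhoods of stability and attraction can be chosen
independently of the regularizer, and that attraction alone forces a state to
be pure.
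\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
%======================================================================

In a quantum game, each player prepares a density matrix, and payoffs are
decided by a joint measurement \cite{EWL99,GW07}.
As in a finite game, players who do not know an equilibrium in advance can try
to learn one by playing a regularized best response to their accumulated
payoffs.
For finite games, the outcome is described by the ``folk theorem'' of
evolutionary game theory \cite{HS03} and its extensions to regularized learning
\cite{MS16,FVGL20}; see \cite{Mer26} for a recent account.

Lotidis, Mertikopoulos and Bambos \cite{LMB23} carried this theory over to
quantum games through the dynamics of \emph{``follow the quantum regularized
leader''} (FTQL).
Their main result \cite[Theorem~2]{LMB23} says that equilibria are stationary,
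that limits of interior orbits and stable states are equilibria, that stable
attractors are pure, and that variationally stable states are stable
attractors.
Later work treats matrix multiplicative weights in discrete time with
payoff-based feedback \cite{LMBB23}, but we know of no other proof of the
theorem itself.

The delicate assertion is the last one.
Following the standard method \cite{MS16,MZ19}, it is derived in \cite{LMB23}
from an energy function, the Fenchel coupling.
The method requires \emph{reciprocity}: the energy must be small at all
full-rank states near the equilibrium.
However, Pauwels \cite[Theorem~1]{Pau23} has shown that a continuous Legendre
regularizer on a convex body has this property at every point only if the body
is a polytope.
For density matrices, it fails at pure states, which is exactly where it is
needed (Example~\ref{ex:reciprocity}).
This leads to the following question:
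\begin{center}
\itshape
Can the quantum folk theorem be proved directly,\\
without comparing energy to distance?
\end{center}

\para{Our contributions}
We give such a proof, for all five parts of the theorem and under the original
hypotheses.
It uses two elementary lemmas, both proved here, and Liouville's theorem.

The new step is to measure regret against the \emph{initial state} of an orbit
instead of against the equilibrium.
This regret is never positive, so an orbit that starts close to a variationally
stable state stays close to it on average, up to its exit time from a small
ball.
Convexity then shows that the orbit cannot exit at all.
A second, smaller simplification is that Fatou's lemma rules out mixed
attractors without any appeal to their stability.
Together, these remove from the proof in \cite{LMB23}
(\emph{i}) the reciprocity claim and its supporting growth estimate
(Proposition~A.2, Lemma~A.3);
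(\emph{ii}) the uniform attraction lemma (Lemma~D.2); and
(\emph{iii}) the transfer of stability from the interior to the boundary
(Lemma~D.3).\footnote{All numbering refers to the arXiv version of
\cite{LMB23}.}

The other ingredients are known.
Bounding regret by differentiating the conjugate of the regularizer is the
method of \cite{Sor09,KM17}.
Our arguments for the first three parts are essentially those of
\cite{MS16,LMB23}.
Volume preservation in the space of scores is taken from
\cite{CGM15,FVGL20,JPS22,LMB23}.
Finally, our use of time averages is close in spirit to the work of Hofbauer,
Sorin and Viossat \cite{HSV09}, who view a replicator orbit as an approximate
best response to average past play.

%======================================================================
\section{Preliminaries}
%======================================================================

We first record the few facts about quantum games that the proof uses.

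\para{Notation}
Each player $i=1,\dots,N$ has a complex Hilbert space of finite dimension
$d_i$.
We write $\cY_i$ for the Hermitian operators on this space, and
$\cX_i=\{X_i\in\cY_i : X_i\succeq0,\ \tr X_i=1\}$ for the density matrices.
The space $\cY=\prod_i\cY_i$ carries the inner product
$\ip{A}{B}=\sum_i\tr[A_iB_i]$ and its norm $\|\cdot\|$.
Elements of $\cX=\prod_i\cX_i$ are called \emph{states}.
A state $X$ is \emph{pure} if every $X_i$ has rank one, and \emph{full-rank} if
every $X_i$ is invertible.
Real functions act on Hermitian matrices through their eigenvalues.

\para{Quantum games}
The expected payoff of player $i$ has the form
$u_i(X)=\tr[R_i\,(X_1\otimes\dots\otimes X_N)]$, where the Hermitian operator
$R_i$ is the sum of the measurement operators, weighted by the player's
rewards.
Hence
\[
u_i(X)=\tr[X_i\,V_i(X)],
\]
where $V_i(X)\in\cY_i$ is polynomial in $X$ and \emph{does not depend on
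$X_i$}.
We call $V=(V_1,\dots,V_N)$ the \emph{payoff field}.

\para{Nash equilibrium}
A state $X^*$ is a \emph{Nash equilibrium} if each $X_i^*$ maximizes
$P_i\mapsto\tr[P_iV_i(X^*)]$ over $\cX_i$, or, equivalently, if
\begin{equation}
\label{eq:NE}\tag{NE}
\ip{V(X^*)}{P-X^*}\le0\qquad\text{for all $P\in\cX$.}
\end{equation}

\para{Restriction to a face}
The \emph{face} of a state $X$ is
\[
\cF(X)=\{P\in\cX : \im P_i\subseteq\im X_i\text{ for all $i$}\}.
\]
It is the state space of a \emph{restricted game}, played on the Hilbert spaces
$\im X_i$, in which $X$ is full-rank.
The payoff field of this game is the compression of $V$ to these spaces.
Compression does not change $\ip{V}{P}$ for $P\in\cF(X)$.

%======================================================================
\section{Learning dynamics}
%======================================================================

\para{Regularized learning}
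For each player, let $\theta_i\colon[0,1]\to\R$ be continuous, with
$\theta_i''\ge K>0$ on $(0,1]$, and \emph{steep}, meaning that
$\theta_i'(x)\to-\infty$ as $x\to0^+$.
The \emph{regularizer} is $h(X)=\sum_i\tr\theta_i(X_i)$.
For a \emph{score} $Y\in\cY$, put
\[
h^*(Y)=\max_{P\in\cX}\{\ip{Y}{P}-h(P)\},
\qquad
Q(Y)=\argmax_{P\in\cX}\{\ip{Y}{P}-h(P)\}.
\]
The dynamics introduced in \cite{LMB23} are
\begin{equation}
\label{eq:FTQL}\tag{FTQL}
\dot Y(t)=V(X(t)),\qquad X(t)=Q(Y(t)).
\end{equation}
For instance, $\theta_i(x)=x\log x$ gives matrix multiplicative weights.
The next lemma is standard; we prove it in Appendix~\ref{app:mirror}.

\begin{lemma}
\label{lem:mirror}
The map $Q$ is single-valued, and:
\begin{enumerate}
\item[(a)]
$Q(Y)$ is the unique full-rank state $X$ with $\theta_i'(X_i)-Y_i\in\R I$ for
all $i$.
\item[(b)]
$Q$ is $(1/K)$-Lipschitz, $\nabla h^*=Q$, and, for all $Y,Y'\in\cY$,
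\begin{equation}
\label{eq:convex}
\ip{Y'-Y}{Q(Y)}\le h^*(Y')-h^*(Y)\le\ip{Y'-Y}{Q(Y')}.
\end{equation}
\end{enumerate}
\end{lemma}

\para{The induced flow on states}
Since $V\circ Q$ is bounded and Lipschitz, \eqref{eq:FTQL} has unique global
solutions.
Adding a multiple of $I$ to $Y_i(0)$ shifts $Y_i(t)$ by the same amount, so, by
Lemma~\ref{lem:mirror}(a), $X(t)$ depends only on the full-rank state $X(0)$.
We write $X(t)=\chi_t(X(0))$.
For an arbitrary state $X$, we define $\chi_t(X)$ by running \eqref{eq:FTQL} in
the game restricted to $\cF(X)$.
Kernels are then constant along orbits, and $\chi_{t+s}=\chi_t\circ\chi_s$.

This is the flow of the quantum state dynamics (QD) of \cite{LMB23}.
That paper treats (QD) both face by face, as we do, and as a continuous flow on
$\cX$ extending the one on full-rank states.
The two descriptions agree:

\begin{proposition}
\label{prop:flow}
The map $\chi\colon\R\times\cX\to\cX$ is continuous.
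Since full-rank states are dense, it is the only continuous extension of the
flow induced by \eqref{eq:FTQL}.
\end{proposition}

Proposition~\ref{prop:flow} serves only to match conventions, and the proof of
the folk theorem does not use it.
We verify it in Appendix~\ref{app:flow}.

%======================================================================
\section{Regret bounds}
%======================================================================

Our main tool compares the players' total payoff along an orbit with what fixed
states would have earned against the same play.

\begin{lemma}
\label{lem:regret}
Let $X(t)$ be any orbit of $\chi$.
Then, for all $T\ge0$,
\begin{equation}
\label{eq:ends}
\int_0^T\ip{V(X(t))}{X(0)}\,dt
\le\int_0^T\ip{V(X(t))}{X(t)}\,dt
\le\int_0^T\ip{V(X(t))}{X(T)}\,dt.
\end{equation}
Moreover, for every $P\in\cF(X(0))$,
\begin{equation}
\label{eq:regret}
\sup_{T\ge0}\int_0^T\ip{V(X(t))}{P-X(t)}\,dt<\infty.
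\end{equation}
\end{lemma}

The bound \eqref{eq:regret} is the usual constant regret guarantee
\cite{KM17,LMB23}, and \eqref{eq:ends} is just \eqref{eq:convex} read along an
orbit; see Appendix~\ref{app:regret}.
What matters is that \eqref{eq:ends} contains no constant, so it does not
deteriorate near the boundary of $\cX$.

%======================================================================
\section{Stability and the folk theorem}
%======================================================================

\para{Notions of stability}
We use the definitions of \cite{LMB23}, with stability understood in forward
time, as in Appendix~D of that paper.
A state $X$ is \emph{consistent} with $X^*$ if $\ker X_i\subseteq\ker X_i^*$
for all $i$, that is, if $X^*\in\cF(X)$.
Neighborhoods are relative to $\cX$.

\begin{definition}
A state $X^*\in\cX$ is:
\begin{enumerate}
\item
\emph{stable} if each neighborhood $\cU$ of $X^*$ contains a neighborhood
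$\cU'$ of $X^*$ with $\chi_t(\cU')\subseteq\cU$ for all $t\ge0$;
\item
\emph{consistently attracting} if $\chi_t(X)\to X^*$ as $t\to\infty$ whenever
$X$ is consistent with $X^*$ and close enough to it;
\item
\emph{consistently asymptotically stable} if it has both of these properties;
\item
\emph{variationally stable} if
\begin{equation}
\label{eq:VS}\tag{VS}
\ip{V(X)}{X-X^*}<0
\qquad\text{for all $X\ne X^*$ in some neighborhood of $X^*$.}
\end{equation}
\end{enumerate}
\end{definition}

\para{The quantum folk theorem}
With these notions, the result reads as follows.

\begin{theorem}[{stated in \cite[Theorem~2]{LMB23}}]
\label{thm:folk}
For every quantum game, every choice of steep regularizers, and every state
$X^*\in\cX$:
\begin{enumerate}
\item
If $X^*$ is a Nash equilibrium, then $\chi_t(X^*)=X^*$ for all $t$.
\item
If a trajectory $Q(Y(t))$ of \eqref{eq:FTQL} converges to $X^*$ as
$t\to\infty$, then $X^*$ is a Nash equilibrium.
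\item
If $X^*$ is stable, then it is a Nash equilibrium.
\item
If $X^*$ is consistently asymptotically stable, or merely consistently
attracting, then it is pure.
\item
If $X^*$ is variationally stable, then it is consistently asymptotically
stable.
\end{enumerate}
\end{theorem}

The clause ``or merely consistently attracting'' is a small addition to the
original statement.
Before outlining the proof, we explain why Part~5 needs a different argument
from the one in \cite{LMB23}.

\begin{example}[Failure of reciprocity]
\label{ex:reciprocity}
The Fenchel coupling is $F(P,Y)=h(P)+h^*(Y)-\ip{Y}{P}$, and
\cite[Proposition~A.2]{LMB23} asserts that $F(P,Y_n)\to0$ whenever
$Q(Y_n)\to P$.
Take one qubit, any steep $\theta$, and $P=\operatorname{diag}(1,0)$.
Let
\[
X=(1-\eps)\,uu^\dagger+\eps\,vv^\dagger,\qquad
u=(\cos\phi,\sin\phi)^\top,\quad v=(-\sin\phi,\cos\phi)^\top,
\]
and let $Y=\theta'(X)$, so that $Q(Y)=X$.
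With $\Delta=\theta'(1-\eps)-\theta'(\eps)$, we have
\[
F(P,Y)=h(P)-h(X)+\ip{Y}{X-P}=h(P)-h(X)+(\sin^2\phi-\eps)\,\Delta.
\]
As $\eps\to0$, steepness gives $\Delta\to\infty$.
If we choose $\sin^2\phi=\eps+\Delta^{-1/2}$, then $X\to P$ while
$F(P,Y)\to\infty$.
This is an instance of the general obstruction found in \cite{Pau23}.
\hfill$\lozenge$
\end{example}

\para{Proof sketch}
Part~1 is a direct check, and Parts~2 and~3 hold because an orbit that lingers
near a non-equilibrium would have linear regret.
For Part~4, a state that is not pure corresponds to a point in a score space of
positive dimension, where the flow preserves volume; such a point cannot
attract an open set.

For Part~5, suppose that an orbit starts very close to $X^*$ and first reaches
distance $r$ from it at time $T$.
The first inequality in \eqref{eq:ends} and \eqref{eq:VS} force the average of
$V$ over $[0,T]$ to be close to $V(X^*)$.
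The outer terms of \eqref{eq:ends} then say that $X(T)$ does almost as well
against $V(X^*)$ as $X^*$ does.
This is impossible, because $X^*$ is the unique best response to itself.
So $X^*$ is stable.
By \eqref{eq:regret}, it is also a cluster point of every nearby consistent
orbit, and a stable cluster point is a limit.
The complete proof is in Appendix~\ref{app:folk}.

%======================================================================
\section{Concluding remarks}
%======================================================================

On a curved state space, the regret against an equilibrium is governed by a
constant that can blow up arbitrarily close to that equilibrium.
The regret against the initial state has no such defect, and it suffices for
stability.
In discrete time, the first inequality in \eqref{eq:ends} acquires an error
term that depends on the step sizes.
It would be interesting to know how much of the local theory of stochastic
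regularized learning can be freed from reciprocity in the same way.

\appendix
\numberwithin{equation}{section}

%======================================================================
\section{Regularized best responses}
\label{app:mirror}
%======================================================================

In this appendix, we construct $Q$ explicitly and check its optimality by the
usual proof of Klein's inequality; see, e.g., \cite{Car10}.

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
The maximization separates over players, so we treat one player and drop the
index.
The function $\theta'$ is an increasing homeomorphism from $(0,1]$ onto
$(-\infty,\theta'(1)]$.
Hence $(\theta')^{-1}(Y-\lambda I)$ is defined and positive-definite for
$\lambda\ge\lambda_0:=\lambda_{\max}(Y)-\theta'(1)$.
Its trace is continuous in $\lambda$, is at least $1$ at $\lambda_0$, and tends
to $0$ as $\lambda\to\infty$.
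So there is a full-rank state $X$ with $\theta'(X)-Y\in\R I$.

Take any such $X$ and any state $P$, with orthonormal eigenbases $(u_\beta)$,
$(v_\alpha)$ and eigenvalues $(x_\beta)$, $(p_\alpha)$, respectively.
Since $\tr[P-X]=0$, we have $\ip{Y}{P-X}=\ip{\theta'(X)}{P-X}$, and therefore
\begin{align}
h(P)-h(X)-\ip{Y}{P-X}
&=\sum_{\alpha,\beta}|v_\alpha^\dagger u_\beta|^2
 \bigl[\theta(p_\alpha)-\theta(x_\beta)
 -\theta'(x_\beta)(p_\alpha-x_\beta)\bigr]\notag\\
&\ge\frac K2\sum_{\alpha,\beta}|v_\alpha^\dagger u_\beta|^2(p_\alpha-x_\beta)^2
=\frac K2\|P-X\|^2.
\label{eq:Klein}
\end{align}
Thus $X$ is the unique maximizer in the definition of $Q(Y)$, which proves (a).

Now apply \eqref{eq:Klein} with $P=Q(Y')$, exchange $Y$ and $Y'$, and add.
This gives $K\|Q(Y')-Q(Y)\|^2\le\ip{Y'-Y}{Q(Y')-Q(Y)}$, so $Q$ is
$(1/K)$-Lipschitz.
Next,
\[
h^*(Y')\ge\ip{Y'}{Q(Y)}-h(Q(Y))=h^*(Y)+\ip{Y'-Y}{Q(Y)}.
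\]
This is one half of \eqref{eq:convex}, and the other follows by symmetry.
Since $Q$ is continuous, \eqref{eq:convex} gives $\nabla h^*=Q$.
\end{proof}

%======================================================================
\section{Regret bounds}
\label{app:regret}
%======================================================================

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
After restricting the game to $\cF(X(0))$, we may assume that $X(t)=Q(Y(t))$
for a solution of \eqref{eq:FTQL}.
Since $\dot Y=V(X)$ and $\nabla h^*=Q$,
\[
\int_0^TV(X(t))\,dt=Y(T)-Y(0),
\qquad
\int_0^T\ip{V(X(t))}{X(t)}\,dt=h^*(Y(T))-h^*(Y(0)).
\]
So \eqref{eq:ends} is \eqref{eq:convex} with $Y=Y(0)$ and $Y'=Y(T)$.
Also $\ip{Y(T)}{P}-h^*(Y(T))\le h(P)$, so the integral in \eqref{eq:regret} is
at most $h(P)+h^*(Y(0))-\ip{Y(0)}{P}$.
\end{proof}

%======================================================================
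\section{The folk theorem}
\label{app:folk}
%======================================================================

We now prove the five parts of Theorem~\ref{thm:folk} in order.

\begin{proof}[Proof of Part 1]
Since $X_i^*$ maximizes $\tr[P_iV_i(X^*)]$, its image lies in the top
eigenspace of $V_i(X^*)$.
In the game restricted to $\cF(X^*)$, we therefore have $V_i(X^*)=\lambda_iI$
for some $\lambda_i\in\R$.
By Lemma~\ref{lem:mirror}(a), the scores $Y_i(t)=\theta_i'(X_i^*)+t\lambda_iI$
solve \eqref{eq:FTQL} in that game, with $X(t)\equiv X^*$.
\end{proof}

\begin{proof}[Proof of Parts 2 and 3]
Suppose that \eqref{eq:NE} fails for some $P$.
By continuity, there are $c>0$ and a neighborhood $\cU$ of $X^*$ on which
$\ip{V(X)}{P-X}\ge c$.
Under either hypothesis, some full-rank orbit stays in $\cU$ from some time on:
in Part~2 it is the given trajectory, and in Part~3 it is any full-rank orbit
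that starts close enough to $X^*$.
Along this orbit, the integral in \eqref{eq:regret} tends to $\infty$.
This contradicts Lemma~\ref{lem:regret}, because $\cF(X(0))=\cX$.
\end{proof}

\begin{proof}[Proof of Part 4]
Suppose that $X^*$ is consistently attracting and not pure.
All full-rank states of the game restricted to $\cF(X^*)$ are consistent with
$X^*$.
Passing to that game, we may assume that $X^*$ is full-rank and that some
$d_i\ge2$.
Then $\cZ=\{Z\in\cY:\tr Z_i=0\text{ for all $i$}\}$ has positive dimension.
Let $\Pi$ be the orthogonal projection onto $\cZ$.
By Lemma~\ref{lem:mirror}, $Q$ is a homeomorphism from $\cZ$ onto the full-rank
states, with inverse $X\mapsto\Pi\bigl((\theta_i'(X_i))_i\bigr)$.
It conjugates $\chi$ to the flow $\zeta$ of
\[
\dot Z=W(Z):=\Pi\,V(Q(Z)).
\]
The field $W$ is bounded and Lipschitz, and $W_i$ does not depend on $Z_i$.
So $W$ is divergence-free, and $\zeta$ preserves Lebesgue measure on $\cZ$ by
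Liouville's theorem.\footnote{Liouville's theorem says that the flow of a
smooth divergence-free field preserves volume \cite[\S16]{Arn89}.
To apply it to $W$, mollify.
The mollified fields are uniformly bounded and converge uniformly to $W$, and
their $i$-th blocks still do not depend on $Z_i$.
Their flows $\zeta^\delta$ thus preserve volume, and they converge to $\zeta$
by Gr\"onwall's inequality.
For continuous, compactly supported $f$, the identity
$\int f\circ\zeta_t^\delta=\int f$ passes to the limit by dominated
convergence.}

Let $Z^*\in\cZ$ correspond to $X^*$.
By assumption, $\zeta_t(Z)\to Z^*$ for all $Z$ in some nonempty open set
$\mathcal O\subseteq\cZ$.
For every ball $\cB$ centered at $Z^*$, Fatou's lemma gives
\[
\vol(\mathcal O)
\le\int_{\cZ}\liminf_{n\to\infty}\mathbf 1_{\cB}(\zeta_n(Z))\,dZ
\le\liminf_{n\to\infty}\vol(\zeta_n^{-1}(\cB))
=\vol(\cB).
\]
Shrinking $\cB$ yields $\vol(\mathcal O)=0$, a contradiction.
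\end{proof}

\begin{proof}[Proof of Part 5]
Put $g(X)=\ip{V(X)}{X^*-X}$ and $\cB_r=\{X\in\cX:\|X-X^*\|\le r\}$.
By \eqref{eq:VS}, there is $r_0>0$ such that $g>0$ on
$\cB_{r_0}\setminus\{X^*\}$.

\para{Step 1: Strictness}
Let $P_i\in\cX_i\setminus\{X_i^*\}$, and obtain $X$ from $X^*$ by moving only
player $i$ a short way toward $P_i$.
Then $V_i(X)=V_i(X^*)$, so \eqref{eq:VS} gives
$\tr[V_i(X^*)(P_i-X_i^*)]<0$.
Summing over players,
\begin{equation}
\label{eq:strict}
\ip{V(X^*)}{P-X^*}<0\qquad\text{for all $P\in\cX\setminus\{X^*\}$.}
\end{equation}

\para{Step 2: Stability}
Suppose that $X^*$ is not stable.
Then there are $r\in(0,r_0]$ and orbits $X^n(t)$, with $X^n(0)\to X^*$, that
leave $\cB_r$ in forward time.
For large $n$, let $T_n>0$ be the first time at which $\|X^n(t)-X^*\|=r$, so
that $X^n(t)\in\cB_r$ on $[0,T_n]$.
After passing to a subsequence, $X^n(T_n)$ converges to a state $P\ne X^*$.
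Set
\[
\bar V^n=\frac1{T_n}\int_0^{T_n}V(X^n(t))\,dt.
\]
The first inequality in \eqref{eq:ends} and the boundedness of $V$ give
\begin{equation}
\label{eq:average}
0\le\frac1{T_n}\int_0^{T_n}g(X^n(t))\,dt
\le\ip{\bar V^n}{X^*-X^n(0)}\longrightarrow0.
\end{equation}
Given $\eps>0$, the set of $X\in\cB_r$ with $\|V(X)-V(X^*)\|\ge\eps$ is compact
and omits $X^*$, so $g$ is bounded away from zero on it.
Hence there is a constant $C_\eps\ge0$ with
\[
\|V(X)-V(X^*)\|\le\eps+C_\eps\,g(X)\qquad\text{for all $X\in\cB_r$.}
\]
Averaging along $X^n$ and using \eqref{eq:average}, we get
$\limsup_n\|\bar V^n-V(X^*)\|\le\eps$.
As $\eps$ is arbitrary, $\bar V^n\to V(X^*)$.
Comparing the outer terms of \eqref{eq:ends}, we now obtain
\[
0\le\ip{\bar V^n}{X^n(T_n)-X^n(0)}\longrightarrow\ip{V(X^*)}{P-X^*},
\]
which contradicts \eqref{eq:strict}.

\para{Step 3: Attraction}
By Step~2, there is a neighborhood $\cU'$ of $X^*$ whose forward orbits stay in
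$\cB_{r_0}$.
Let $X(0)\in\cU'$ be consistent with $X^*$.
Then $g(X(t))\ge0$ for $t\ge0$, and \eqref{eq:regret} with $P=X^*$ gives
$\int_0^\infty g(X(t))\,dt<\infty$.
So $g(X(t_k))\to0$ for some $t_k\to\infty$.
Since $X^*$ is the only zero of $g$ in the compact set $\cB_{r_0}$, it follows
that $X(t_k)\to X^*$.
Given any neighborhood $\cU$ of $X^*$, stability now shows that, for $k$ large
enough, $X(t)=\chi_{t-t_k}(X(t_k))\in\cU$ for all $t\ge t_k$.
Hence $X(t)\to X^*$.
\end{proof}

\noindent\emph{Remark.}
Step~2 uses only that the paths $X^n$ are continuous and satisfy
\eqref{eq:ends}, so it remains valid if each of them comes from a different
regularizer.
The neighborhoods in the definition of stability, and with them the
neighborhood $\cU'$ of Step~3, can therefore be chosen to work for all steep
regularizers at once.
\hfill$\lozenge$

%======================================================================
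\section{Continuity of the state dynamics}
\label{app:flow}
%======================================================================

This appendix checks that the flows on different faces fit together
continuously.

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Let $X^n(t)$ be orbits with $X^n(0)\to X^\circ$.
By Lemma~\ref{lem:mirror}(b), they are Lipschitz in $t$ with the common
constant $\max\|V\|/K$.
By the Arzel\`a--Ascoli theorem, it suffices to show that every locally uniform
limit $X(t)$ of a subsequence equals $\chi_t(X^\circ)$.

Fix $t$ and a player, and drop the player index.
The integrals $S^n=\int_0^tV(X^n(s))\,ds$ converge to $S=\int_0^tV(X(s))\,ds$.
Along a further subsequence, the eigenvalues $x_\alpha^n$ and orthonormal
eigenvectors $u_\alpha^n$ of $X^n(0)$ converge to eigenvalues $x_\alpha$ and
eigenvectors $u_\alpha$ of $X^\circ$.
Then
\[
L^n:=\sum_{\alpha:\,x_\alpha>0}\theta'(x_\alpha^n)\,
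 u_\alpha^n(u_\alpha^n)^\dagger
\longrightarrow
L:=\sum_{\alpha:\,x_\alpha>0}\theta'(x_\alpha)\,u_\alpha u_\alpha^\dagger.
\]
Given $P\in\cF(X^\circ)$, let $P^n$ be its conjugate under the unitary map
$u_\alpha\mapsto u_\alpha^n$.
Then $P^n\to P$, and $P^n\in\cF(X^n(0))$ for large $n$.
Since $X^n(t)$ is the regularized best response on that face,
\[
\ip{L^n+S^n}{X^n(t)-P^n}-h(X^n(t))+h(P^n)
\ge\sum_{\alpha:\,x_\alpha=0<x_\alpha^n}
\bigl(-\theta'(x_\alpha^n)\bigr)\,(u_\alpha^n)^\dagger X^n(t)\,u_\alpha^n.
\]
The left side converges.
By steepness, the weights $-\theta'(x_\alpha^n)$ on the right eventually exceed
any given constant.
Also $X^n(t)u_\alpha^n=0$ whenever $x_\alpha^n=0$.
It follows that $u_\alpha^\dagger X(t)u_\alpha=0$ whenever $x_\alpha=0$, and
that the limit of the left side is nonnegative.
In other words, $X(t)$ lies in $\cF(X^\circ)$ and maximizes
$\ip{L+S}{\cdot}-h$ there.
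Taken over all players and all $t$, this is the integral form of
\eqref{eq:FTQL} in the game restricted to $\cF(X^\circ)$.
By uniqueness of solutions, $X(t)=\chi_t(X^\circ)$.
\end{proof}

\end{document}
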